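\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{The quiver of the monoid of all partial functions on a set\\ and of its wreath products in positive characteristic}
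\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PT_n$ be the monoid of partial functions on $n$ elements. Stein described the quiver of its complex algebra by a rule on Young diagrams. We extend this rule to every field $K$ of characteristic different from $2$ and $3$. The arrows inside rank $k$ are those of the group algebra $KS_k$. Every other arrow lowers the rank by one, and we count these arrows explicitly using the crystal operators on $p$-regular partitions. The count rests on a modular branching rule for the homomorphisms between the restrictions to $S_{k-1}$ of a simple $S_{k+1}$-module and a simple $S_k$-module. In characteristic $3$ the same count holds outside one explicit family of pairs, on which it can fail. We also find the blocks of $K\PT_n$ over every field, and we extend the description of the quiver to $G\wr\PT_n$ for every finite group $G$, even if the characteristic divides $|G|$.
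\end{abstract}

\section{Introduction}

A basic problem in the representation theory of a finite monoid is to find the quiver of its algebra. Most answers require the algebras of the maximal subgroups to be semisimple, and this has been the case for the monoid $\PT_n$ of all partial functions on $n$ elements. Putcha \cite{Putcha} showed that every arrow in the quiver of $\mathbb C\PT_n$ lowers the rank. Stein \cite[Theorem 3.8]{Stein16} found the whole quiver: the number of arrows from $\lambda\vdash k+1$ to $\mu\vdash k$ is the number of ways to pass from $\mu$ to $\lambda$ by deleting a box and then adjoining two boxes in different columns. He identified $\mathbb C\PT_n$ with the algebra of a category of surjections and applied the formula of Margolis and Steinberg \cite{MS} and Li \cite{Li} for the quiver of an EI-category. He later computed the global dimension \cite{Stein19} and, recently, the quiver of $\mathbb C(G\wr\PT_n)$ for a finite group $G$ \cite{Stein26}. In characteristic zero the higher extension groups of the category of surjections are governed by Koszul duality with the Lie operad; see Powell \cite[Section 6]{Powell}.

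Over a field of characteristic $p\le n$ it is still possible to reduce the problem to one about groups, as Margolis and Steinberg do for rectangular monoids \cite{MS}. The resulting problem can no longer be solved with characters, since it asks for the homomorphisms between two $S_{k-1}$-modules that need not be semisimple. Kleshchev's branching rules \cite{Kleshchev} give the socle and the endomorphism algebra of a simple module restricted by one step, but here a restriction by two steps is involved. Two-step restrictions occur in the work of Kleshchev, Morotti and Tiep \cite{KMT}, who estimate the dimensions of their endomorphism algebras, and of Morotti \cite{Morotti}, who studies the socles of some of their submodules. To our knowledge the homomorphism spaces that we need have not been computed.

In this paper we compute them, and so describe the quiver of $K\PT_n$ for every field $K$ of characteristic $p\ne2,3$ and every $n$ (Theorem \ref{thm:main}). If $\mu$ is obtained from $\lambda$ by removing a good box, the number of arrows from $\lambda$ to $\mu$ is a count of normal boxes. Otherwise there is at most one arrow, and it exists exactly when one of a short list of moves takes $\lambda$ to $\mu$. For $p=0$ this is Stein's theorem. We then show that for $n>1$ the algebra $K\PT_n$ has two blocks if $0<p\le n$ and three otherwise. Finally we treat $G\wr\PT_n$, which extends the quiver computation of \cite{Stein26} to characteristic $p\ge5$.

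The description has two limits. The part of the quiver inside rank $k$ is the quiver of $KS_k$, which we do not compute. Also, for $p=2$, and for one family of pairs when $p=3$, we obtain only the reduction to groups. Remark \ref{rem:three} shows that the rule can fail on that family.

\section{Preliminaries}

\subsection{Quivers and the category of surjections}

Let $K$ be a field of characteristic $p\ge0$. Modules are finite dimensional left modules, and isomorphic simple modules are identified. The \emph{quiver} of a split $K$-algebra has the simple modules as vertices and $\dim\Ext^1(V,U)$ arrows from $V$ to $U$. For modules over the same group we write
\[
\pair{M,N}=\dim\Hom(M,N),
\]
and we put $\pair{M,N}=0$ if the groups differ.

Let $SE_n$ be the category whose objects are the sets $\overline k=\{1,\ldots,k\}$, $0\le k\le n$, and whose morphisms are the surjections. The isomorphism of \cite[Proposition 3.2]{Stein16} and its inverse have integer coefficients (see also \cite{Stein17}), so $K\PT_n$ is Morita equivalent to $KSE_n$. A $KSE_n$-module is a functor from $SE_n$ to vector spaces. The simple ones are the simple $KS_k$-modules, placed at the object $\overline k$ and extended by zero; we call $k$ the \emph{rank}. Every field is a splitting field for $S_k$, so the quiver and the number of blocks depend only on $p$.

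\subsection{Partitions and crystal operators}

The simple $KS_k$-modules $D^\lambda$ are indexed by the \emph{$p$-regular} partitions $\lambda\vdash k$, those in which no part occurs $p$ or more times \cite{JK}. For $p=0$ all partitions are allowed. In the rest of this section $p\ne2$.

Let $I=\mathbb Z/p\mathbb Z$. We call $i,j\in I$ \emph{adjacent} if $i-j=\pm1$. The box in row $a$ and column $b$ has \emph{residue} $b-a\in I$. The \emph{content} of $\lambda$ is the formal sum $\cont\lambda=\sum_ic_i\alpha_i$, where $c_i$ is the number of boxes of residue $i$.

Read the addable and the removable boxes of residue $i$ from top to bottom, writing $+$ for the former and $-$ for the latter, and erase neighbouring pairs $+-$ as long as possible. The remaining removable boxes are \emph{normal}, and their number is $\ep_i(\lambda)$. The remaining addable boxes are \emph{conormal}, and their number is $\varphi_i(\lambda)$. The operator $\te_i$ removes the lowest normal box, which is called \emph{good}, and $\tf_i$ adds the highest conormal box. The result is $0$ if there is no such box, and all operators send $0$ to $0$. We have $\mu=\te_i\lambda$ if and only if $\lambda=\tf_i\mu$, and
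\begin{equation}\label{eq:weight}
\varphi_i(\lambda)-\ep_i(\lambda)=\delta_{i,0}-2c_i+c_{i-1}+c_{i+1}.
\end{equation}
The \emph{string length} $\ell_i=\ep_i+\varphi_i$ is unchanged by $\te_i$ and $\tf_i$. We use all this notation for $D^\lambda$ as well as for $\lambda$.

\subsection{Modular branching rules}

Let $L_t=\sum_{a<t}(a\ t)$ be the Jucys--Murphy elements. They commute, their eigenvalues lie in $I$, and symmetric polynomials in $L_1,\ldots,L_k$ are central in $KS_k$. Let $1_{t,i}\in K[L_t]$ be the projection onto the generalized $i$-eigenspace of $L_t$. For an $S_k$-module $M$ put
\[
e_iM=1_{k,i}M,\qquad f_iM=KS_{k+1}1_{k+1,i}\otimes_{KS_k}M .
\]
These are modules over $S_{k-1}$ and $S_{k+1}$, and the restriction of $M$ to $S_{k-1}$ is $\Res M=\bigoplus_ie_iM$. Each of the two functors has a nilpotent natural endomorphism, its \emph{dot}. On $e_iM$ it is $L_k-i$, and on $f_iM$ it is right multiplication of the first factor by $L_{k+1}-i$.

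We use the following known facts. For (a), (b) and (c) see \cite[Chapters 8 and 11]{Kleshchev} and \cite[Proposition 5.20, Theorem 5.27 and Section 7.1]{CR}. Part (d) is \cite[Proposition 2.13]{KL} combined with the isomorphism of \cite{BK}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(a)] The functors $e_i,f_i$ are exact and biadjoint, and they commute with duality. Simple modules are self-dual. If $V$ is simple, the composition factors of $e_iV$ and $f_iV$ have contents $\cont V-\alpha_i$ and $\cont V+\alpha_i$ respectively.
\item[(b)] There are exact functors $e_i^{(r)}$ with $e_i^r\cong(e_i^{(r)})^{\oplus r!}$. For simple $V$, the module $e_i^{(r)}V$ is nonzero if and only if $r\le\ep_i(V)$. In that case its head and socle are both $\te_i^rV$, this factor has multiplicity $\binom{\ep_i(V)}r$, and every other composition factor $D$ has $\ell_i(D)<\ell_i(V)$. The algebra $\End(e_i^{(r)}V)$ has dimension $\binom{\ep_i(V)}r$, and its elements are given by symmetric polynomials in the $r$ dots. The same holds with $f,\varphi$ in place of $e,\ep$.
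\item[(c)] If $i\ne j$ then $e_if_j\cong f_je_i$. If all composition factors of $M$ have the same content, then one of $e_if_iM$ and $f_ie_iM$ is the direct sum of the other and some copies of $M$.
\item[(d)] If $i,j$ are not adjacent then $e_ie_j\cong e_je_i$. If they are adjacent then $(e_je_ie_j)^{\oplus2}\cong e_j^2e_i\oplus e_ie_j^2$.
\end{enumerate}
\end{thm}

We call $X=e_i^{(r)}$ or $X=f_i^{(r)}$ a \emph{letter} of residue $i$ and exponent $r$, and write $\widetilde X$ for $\te_i^r$ or $\tf_i^r$ respectively. A \emph{word} $Q$ is a composite of letters, and $Q^*$ is obtained by reversing $Q$ and exchanging $e$ with $f$. If $M$ and $N$ arise from simple modules by applying words, they are self-dual. Hence
\[
\pair{M,N}=\pair{N,M},\qquad\pair{QM,N}=\pair{M,Q^*N}.
\]
We use these two rules without comment.

\section{The quiver of $K\PT_n$}

\subsection{Reduction to symmetric groups}

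We begin with a form of \cite[Lemma 3.6]{Stein16} that holds in every characteristic. For an $S_{k+1}$-module $V$ with $k\ge1$, put $s=(k\ \,k+1)$ and define the $S_{k-1}$-modules
\[
V^+=V/(s-1)V,\qquad V^-=V/(s+1)V.
\]
Only $V^+$ is needed for $\PT_n$. The module $V^-$ is used in Section \ref{sec:wreath}.

\begin{prop}\label{prop:reduction}
Let $K$ be any field, and let $V,U$ be simple $KSE_n$-modules of ranks $r,k$. Then
\[
\Ext^1_{KSE_n}(V,U)\cong\begin{cases}
\Ext^1_{KS_k}(V,U)&r=k,\\
\Hom_{S_{k-1}}(V^+,\Res U)&r=k+1,\ k\ge1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
If $r=k$, an extension vanishes at all objects except $\overline k$, so it is just an extension of $S_k$-modules. Let $r\ne k$. An extension is then a functor $F$ with $F(\overline r)=V$, $F(\overline k)=U$ and zero elsewhere. It is given by linear maps $F(t):V\to U$ for the surjections $t:\overline r\to\overline k$. The conditions are that $F(htg)=hF(t)g$ for permutations $h,g$, and that $F(t)=0$ if $t$ factors through a third object. Distinct families give inequivalent extensions, and the Baer sum is addition of families.

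If $r>k+1$, every $t$ factors through $\overline{k+1}$. If $r<k$ or $k=0$, there is no $t$. If $r=k+1\ge2$, the surjections form one orbit under $S_k\times S_{k+1}$. Let $t_0$ fix $1,\ldots,k$ and send $k+1$ to $k$. Its stabilizer consists of the pairs $(\sigma,\sigma)$ and $(\sigma,\sigma s)$ with $\sigma\in S_{k-1}$ \cite[Lemma 3.5]{Stein16}. So a family amounts to an $S_{k-1}$-homomorphism $F(t_0)$ with $F(t_0)s=F(t_0)$.
\end{proof}

For the rest of this section $p\ne2$, and $U,V,W$ denote simple modules over symmetric groups.

Fix a sign $\pm$. Let $\mathcal P^\pm$ be the following set of words, which has one member for each two-element multiset of residues: the words $e_i^{(2)}$, one word $e_ie_j$ for each unordered pair of distinct non-adjacent residues, and the words $e_ie_{i\pm1}$.

\begin{lem}\label{lem:split}
$V^\pm\cong\bigoplus_{P\in\mathcal P^\pm}PV$.
\end{lem}

\begin{proof}
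We identify $V^\pm$ with the image of the idempotent $(1\pm s)/2$. The elements $s,L_k,L_{k+1}$ commute with $S_{k-1}$ and satisfy $L_{k+1}s=sL_k+1$. In particular $s$ commutes with symmetric polynomials in $L_k,L_{k+1}$, so the three elements preserve the summand $M=e_ie_jV+e_je_iV$ of $V$. Let $H$ be the algebra that they generate in $\End_{S_{k-1}}(M)$. Two idempotents of $H$ with the same rank on every simple $H$-module are conjugate, and so have isomorphic images in $M$.

A simple $H$-module is spanned by $v$ and $sv$, where $v$ is a common eigenvector of $L_k$ and $L_{k+1}$. If it has dimension two, then $s$ has the eigenvalues $1,-1$, and $(L_k,L_{k+1})$ has the eigenvalues $(i,j),(j,i)$. If it has dimension one, then $L_{k+1}-L_k$ acts as the sign $s$, so $i,j$ are adjacent. Hence, if $i\ne j$ and $e_ie_j\in\mathcal P^\pm$, the idempotent $(1\pm s)/2$ is conjugate to the projection onto $e_ie_jV$. If $i=j$, then $(1+s)/2$ and $(1-s)/2$ are conjugate, and both images are isomorphic to $e_i^{(2)}V$ by the Krull--Schmidt theorem.
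\end{proof}

\subsection{Replacing functors by crystal operators}

We must compute the numbers $\pair{PV,e_lU}$ for $P\in\mathcal P^\pm$. The idea is that a comparison of string lengths tells us when a letter $X$ may be replaced by $\widetilde X$. As in the proofs of the one-step branching rules \cite{GV,Kleshchev,CR}, multiplicities are controlled by central elements. Put
\[
Z_i(u)=\prod_{t=1}^k\bigl(1+u(L_t-i)1_{t,i}\bigr)\in KS_k[u].
\]
The elements $(L_t-i)1_{t,i}$ are the values at $L_t$ of a single polynomial, so the coefficients of $Z_i(u)$ are central. They therefore commute with all homomorphisms. We call a module \emph{$i$-trivial} if $Z_i(u)$ acts on it as $1$. This property passes to submodules, quotients and duals. Simple modules are $i$-trivial, because the coefficients of $Z_i(u)-1$ are central and nilpotent. Separating the last factor of the product gives
\begin{equation}\label{eq:Z}
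\begin{aligned}
Z_i(u)|_{e_jM}&=e_j(Z_i(u)|_M)\,(1+\delta_{ij}ux)^{-1},\\
Z_i(u)|_{f_jM}&=f_j(Z_i(u)|_M)\,(1+\delta_{ij}ux),
\end{aligned}
\end{equation}
where $x$ is the dot. Thus letters of residue other than $i$ preserve $i$-triviality.

\begin{lem}\label{lem:simple}
Let $X$ be a letter of residue $i$, and let $M\ne0$ be an $i$-trivial quotient of $XV$. If every simple submodule $D$ of $M$ has $\ell_i(D)\ge\ell_i(V)$, then $M\cong\widetilde XV$. The same holds with ``quotient'' and ``submodule'' exchanged.
\end{lem}

\begin{proof}
By \eqref{eq:Z} and Theorem \ref{thm:known}(b), the coefficients of $Z_i(u)$ generate $\End(XV)$. So if $q:XV\to M$ is the quotient map, then $q\rho\in Kq$ for all $\rho\in\End(XV)$. Let $\pi:C\to XV$ be a projective cover; $C$ is also the projective cover of $\widetilde XV$. The injection $\rho\mapsto\rho\pi$ from $\End(XV)$ to $\Hom(C,XV)$ is onto, as the dimensions agree by Theorem \ref{thm:known}(b). Hence $\Hom(C,M)=Kq\pi$, and $\widetilde XV$ occurs exactly once in $M$.

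The hypothesis on $\ell_i$ implies that every simple submodule of $M$ is isomorphic to $\widetilde XV$. Such a submodule cannot lie in the radical of $M$, and $M$ has simple head. So $M$ is simple. The second statement is dual.
\end{proof}

For a word $Q$, let $m_i(Q)$ be the sum of the exponents of its letters whose residues are adjacent to $i$.

\begin{lem}\label{lem:length}
If $\pair{QV,U}\ne0$, then $|\ell_i(U)-\ell_i(V)|\le m_i(Q)$ and $\ell_i(U)-\ell_i(V)\equiv m_i(Q)\pmod2$.
\end{lem}

\begin{proof}
The congruence follows from \eqref{eq:weight}. Since also $\pair{Q^*U,V}\ne0$, it suffices to show that $\ell_i(D)\le\ell_i(V)+m_i(Q)$ for every composition factor $D$ of $QV$. By exactness we may take $Q=e_j$ or $Q=f_j$. For $j=i$ use Theorem \ref{thm:known}(b). For $j\ne i$, the functor $e_j$ commutes with $f_i$, so $Q=e_j$ gives $\varphi_i(D)\le\varphi_i(V)$. By \eqref{eq:weight}, $\varphi_i-\ep_i$ drops by $m_i(Q)$ from $V$ to $D$. The bound follows from $\ell_i=2\varphi_i-(\varphi_i-\ep_i)$. For $Q=f_j$ exchange $\ep_i$ and $\varphi_i$.
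\end{proof}

\begin{lem}\label{lem:slide}
Let $X$ be a letter of residue $i$, let $Q$ be a word with no letter of residue $i$, and put $m=m_i(Q)$.
\begin{enumerate}
\item[(a)] If $\ell_i(U)=\ell_i(V)+m$, then $\pair{QXV,U}=\pair{Q\widetilde XV,U}$.
\item[(b)] If $\ell_i(U)=\ell_i(V)-m$, then $\pair{XQV,U}=\pair{QV,\widetilde{X^*}U}$.
\item[(c)] Suppose $QXV\cong XQV$. If $m\le1$, or if $m=2$ and $\ell_i(U)\ne\ell_i(V)$, then
\[
\pair{QXV,U}=\max\{\pair{Q\widetilde XV,U},\ \pair{QV,\widetilde{X^*}U}\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The module $Q^*U$ is $i$-trivial. By Lemma \ref{lem:length}, its simple submodules have $\ell_i\ge\ell_i(U)-m=\ell_i(V)$. By Lemma \ref{lem:simple}, every homomorphism $XV\to Q^*U$ factors through the head $\widetilde XV$.

(b) Apply (a) to $\pair{Q^*X^*U,V}$.

(c) The left side is at least the right side, because $\widetilde XV$ is a quotient of $XV$ and $\widetilde{X^*}U$ is a submodule of $X^*U$. If the left side is nonzero, Lemma \ref{lem:length} shows that (a) or (b) applies.
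\end{proof}

\subsection{Two adjacent residues}

For adjacent $i,j$ the head of $e_ie_jV$ need not be simple, and we need one more operator. Put
\begin{equation}\label{eq:g}
\tg_{i,j}V=\tf_j^{\,c-1}\,\te_i\,\te_j^{\,c}\,V,\qquad\text{where }c=\ep_j(V),
\end{equation}
with $\tg_{i,j}V=0$ if $c=0$. That such an operator should appear is suggested by the simple head theorem of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which we do not otherwise use.

\begin{prop}\label{prop:head}
Let $i,j$ be adjacent. Then $\pair{e_ie_jV,W}$ is $1$ if $W\in\{\te_i\te_jV,\ \tg_{i,j}V\}$, and it is $0$ otherwise.
\end{prop}

\begin{proof}
We may assume $c=\ep_j(V)\ge1$. If $W=\te_i\te_jV$, then $f_iW$ is $j$-trivial with socle $\te_jV$. By Lemma \ref{lem:simple}, every nonzero map $e_jV\to f_iW$ has simple image, so $\pair{e_jV,f_iW}=1$.

Now let $W\ne\te_i\te_jV$, and put $V_0=\te_j^cV=e_j^{(c)}V$. If $W=\tg_{i,j}V$, then $W$ is a quotient of $f_j^{(c-1)}e_iV_0$. So by Lemma \ref{lem:length} we may assume that $\cont W=\cont V-\alpha_i-\alpha_j$ and $|\ell_j(W)-\ell_j(V)|=1$.

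\emph{Case 1: $\ell_j(W)=\ell_j(V)+1$.} By Lemma \ref{lem:slide}(a), both $\pair{e_ie_jV,W}$ and $\pair{e_if_j^{(c-1)}V_0,W}$ equal $\pair{e_i\te_jV,W}=0$. As $e_i$ commutes with $f_j$, the second vanishing gives $W\ne\tg_{i,j}V$.

\emph{Case 2: $\ell_j(W)=\ell_j(V)-1$.} By \eqref{eq:weight}, $\ep_j(W)=c-1$. Put $W_0=\te_j^{c-1}W$. Then $W=\tg_{i,j}V$ if and only if $W_0=\te_iV_0$.

We first check that $\te_iV\ne\tf_jW$; this is one of Stembridge's local rules \cite{Stembridge}. Suppose both are equal to a simple module $V'$. Then $\te_jV$ is a quotient of $e_jf_iV'\cong f_ie_jV'$, and $\ell_j(\te_jV)=\ell_j(V')+1$. Lemma \ref{lem:slide}(a) gives $\pair{f_iW,\te_jV}\ne0$. This means that $W=\te_i\te_jV$, which was excluded.

Consider the integers
\[
a_r=\pair{e_j^re_ie_j^{c-r}V,W_0},\qquad0\le r\le c.
\]
They form an arithmetic progression by Theorem \ref{thm:known}(d). We have $a_0=c!\,\pair{e_iV_0,W_0}$, and Lemma \ref{lem:slide}(b) gives
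\[
a_c=c!\,\pair{e_iV,\tf_j^cW_0}=c!\,\pair{e_iV,\tf_jW}=0.
\]
Therefore $a_{c-1}=a_0/c$, that is,
\[
\pair{e_ie_jV,f_j^{(c-1)}W_0}=\pair{e_iV_0,W_0}.
\]
Since $W$ is the socle of $f_j^{(c-1)}W_0$, the number $\pair{e_ie_jV,W}$ is at most $1$, and it is $0$ unless $W_0=\te_iV_0$. Conversely, let $W_0=\te_iV_0$. Then there is a nonzero map $e_ie_jV\to f_j^{(c-1)}W_0$. By Lemma \ref{lem:length}, a simple quotient $D$ of its image has $\ell_j(D)\ge\ell_j(V)-1=\ell_j(W_0)$. So $D=W$ by Theorem \ref{thm:known}(b), and $\pair{e_ie_jV,W}\ne0$.
\end{proof}

Lemma \ref{lem:slide} does not handle $\pair{e_ie_jV,e_lU}$ for $l\in\{i,j\}$. The next two lemmas do.

\begin{lem}\label{lem:repeat}
Let $i\ne j$, $Y\in\{e_j,f_j\}$ and $T\in\{e_if_i,f_ie_i\}$.
\begin{enumerate}
\item[(a)] If $U=\widetilde YV$, then $\pair{YV,f_ie_iU}=\ep_i(U)$.
\item[(b)] If $U\ne\widetilde YV$ and $\pair{YV,TU}\ne0$, then $i,j$ are adjacent, $\ell_i(U)=\ell_i(V)+1$ and $\ell_j(U)<\ell_j(V)$.
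\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}(b), every composition factor of $TU$ other than $U$ has $\ell_i<\ell_i(U)$. By Lemma \ref{lem:length}, all simple submodules of $TU$ are therefore isomorphic to $U$. Also $TU$ is $j$-trivial. In case (a), Lemma \ref{lem:simple} now gives
\[
\pair{YV,f_ie_iU}=\pair{U,f_ie_iU}=\dim\End(e_iU)=\ep_i(U).
\]
In case (b), the image of a nonzero map $YV\to TU$ has both $\widetilde YV$ and $U$ as composition factors. Hence $\ell_j(U)<\ell_j(V)$ and $\ell_i(\widetilde YV)<\ell_i(U)$. By Lemma \ref{lem:length}, the last two numbers both equal $\ell_i(V)$ if $i,j$ are not adjacent, and both differ from $\ell_i(V)$ by exactly one if they are. The claim follows.
\end{proof}

\begin{lem}\label{lem:dots}
Let $i,j$ be adjacent, and suppose $U\ne\te_aV$ for all $a\in I$. Then
\[
\pair{e_ie_jV,e_jU}=\pair{e_ie_jV,\te_jU},\qquad
\pair{e_ie_jV,e_iU}=\pair{e_ie_j\tf_iV,U}.
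\]
\end{lem}

\begin{proof}
Let $M$ be an $S_r$-module, and let $x,x'$ be the dots of $e_i,e_j$ on $e_ie_jM$. The usual intertwiner $\Phi=(r-1\ \,r)(L_{r-1}-L_r)+1$ commutes with $S_{r-2}$ and satisfies
\[
\Phi L_{r-1}=L_r\Phi,\qquad\Phi L_r=L_{r-1}\Phi,\qquad\Phi^2=1-(L_{r-1}-L_r)^2 .
\]
So $\Phi^2$, as an endomorphism of $e_ie_jM$, factors through $e_je_iM$. As $(i-j)^2=1$, it equals $(x'-x)(2(i-j)+x-x')$, and the second factor is invertible. Consequently
\begin{equation}\label{eq:intertwine}
\pair{e_je_iM,N}=0\ \Longrightarrow\ \theta x=\theta x'\quad\text{for all }\theta:e_ie_jM\to N.
\end{equation}

In the first formula the inequality $\ge$ is clear. Let $\theta:e_ie_jV\to e_jU$ be nonzero. Then $\pair{f_iU,f_je_jV}=\pair{e_ie_jV,e_jU}\ne0$, so $\ell_j(V)=\ell_j(U)+1$ by Lemma \ref{lem:repeat}(b). It follows that $\pair{e_je_iV,e_jU}=\pair{e_iV,f_je_jU}=0$, since otherwise the same lemma would give $\ell_j(U)=\ell_j(V)+1$. On $e_ie_jV$ we have $Z_i(u)=(1+ux)^{-1}$ and $Z_j(u)=(1+ux')^{-1}$. As $e_jU$ is $i$-trivial, $\theta x=0$. By \eqref{eq:intertwine} also $\theta x'=0$, so the image of $\theta$ is $j$-trivial. Its simple quotients have $\ell_j\ge\ell_j(V)-1=\ell_j(U)$ by Lemma \ref{lem:length}. By Lemma \ref{lem:simple}, the image is the socle $\te_jU$. This proves the first formula.

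For the second, $\pair{e_jV,U}=0$ and Theorem \ref{thm:known}(c) give
\[
\pair{e_ie_jV,e_iU}=\pair{e_jV,e_if_iU}=\pair{e_ie_jf_iV,U}.
\]
Again $\ge$ is clear. Let $\theta:e_ie_jf_iV\to U$ be nonzero. Lemma \ref{lem:repeat}(b) gives first $\ell_i(U)=\ell_i(V)+1$, and then $\pair{e_je_if_iV,U}=\pair{f_jU,e_if_iV}=0$. Let $x''$ be the dot of $f_i$. On $e_ie_jf_iV$ we have
\[
Z_j(u)=(1+ux')^{-1},\qquad Z_i(u)=(1+ux'')(1+ux)^{-1}.
\]
As $U$ is simple, $\theta x'=0$ and $\theta x''=\theta x$. By \eqref{eq:intertwine}, $\theta x''=0$. So the adjoint map $f_iV\to f_jf_iU$ vanishes on the image of $x''$, and its own image is $i$-trivial. The simple submodules of $f_jf_iU$ have $\ell_i\ge\ell_i(U)-1=\ell_i(V)$. By Lemma \ref{lem:simple}, the adjoint map factors through $\tf_iV$, as required.
\end{proof}

\subsection{The number of arrows}

Define the set of operators
\[
\mathcal H^\pm=\{\te_i\te_j\mid i,j\text{ not adjacent}\}\cup\{\te_i\te_{i\pm1},\ \tg_{i,i\pm1}\mid i\in I\},
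\]
where $i=j$ is allowed in the first set. A \emph{$\pm$-move} is an operator of one of the forms
\begin{equation}\label{eq:moves}
\tf_l\,h,\qquad h\,\tf_l,\qquad\te_i\tf_l\te_j\qquad(l\in I,\ h\in\mathcal H^\pm,\ i,j\text{ not adjacent}).
\end{equation}

\begin{prop}\label{prop:count}
Let $V$ and $U$ be simple modules over $S_{k+1}$ and $S_k$, where $k\ge1$. If $p=3$, assume that there is no $l\in I$ with
\begin{equation}\label{eq:exception}
\cont V-\cont U=\alpha_{l-1}+\alpha_{l+1}-\alpha_l\quad\text{and}\quad\ell_l(V)=\ell_l(U).
\end{equation}
If $U=\te_jV$ for some $j$, then
\[
\pair{V^\pm,\Res U}=\ep_{j\pm1}(V)-\ep_{j\pm1}(U)+\sum_{l\in I}\ep_l(U).
\]
Otherwise $\pair{V^\pm,\Res U}$ is $1$ if a $\pm$-move takes $V$ to $U$, and $0$ if none does.
\end{prop}

\begin{proof}
By Lemma \ref{lem:split}, $\pair{V^\pm,\Res U}$ is the sum of the terms $\pair{PV,e_lU}=\pair{f_lPV,U}$ over $P\in\mathcal P^\pm$ and $l\in I$. If $P$ has residues $i,j$, the term vanishes unless
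\begin{equation}\label{eq:content}
\cont V-\cont U=\alpha_i+\alpha_j-\alpha_l.
\end{equation}

Suppose that $U\ne\te_aV$ for all $a$, and that a $\pm$-move takes $V$ to $U$. By exactness and Proposition \ref{prop:head}, $U$ is a quotient of one of $f_le_ie_jV$, $e_if_le_jV$, $e_ie_jf_lV$, where $j=i\pm1$ or $i,j$ are not adjacent. By Theorem \ref{thm:known}(c), these modules differ only by summands of the form $e_aV$, which have no nonzero map to $U$. So $\pair{f_le_ie_jV,U}\ne0$, and the sum is positive. It remains to treat $U=\te_jV$, and to show that otherwise the sum is at most $1$ and is positive only if there is a move.

\emph{Case 1: $\cont V-\cont U$ is not of the form $\alpha_j$.} At most one pair $(P,l)$ satisfies \eqref{eq:content}, and for it $l\notin\{i,j\}$. So $f_l$ commutes with $e_i$ and $e_j$. We apply Lemma \ref{lem:slide}(c).

If $P=e_i^{(2)}$, take $X=P$ and $Q=f_l$. The term is $1$ if $U\in\{\tf_l\te_i^2V,\te_i^2\tf_lV\}$ and $0$ otherwise.

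If $P=e_ie_j$ with $i,j$ distinct and not adjacent, take $X=e_i$ and $Q=f_le_j$. The term is the larger of $\pair{f_le_j\te_iV,U}$ and $\pair{f_le_jV,\tf_iU}$. Apply the lemma to each of these with $X=e_j$ and $Q=f_l$. The term is then $1$ if $U$ is one of
\[
\tf_l\te_j\te_iV,\quad\te_j\tf_l\te_iV,\quad\te_i\tf_l\te_jV,\quad\te_i\te_j\tf_lV,
\]
and $0$ otherwise.

If $P=e_ie_{i\pm1}$, take $X=f_l$ and $Q=P$. For $p\ne3$ no residue is adjacent to both of two adjacent residues, so $m_l(P)\le1$. For $p=3$ we have $m_l(P)=2$, and $\ell_l(U)\ne\ell_l(V)$ by assumption. So the term is the larger of $\pair{P\tf_lV,U}$ and $\pair{PV,\te_lU}$, and Proposition \ref{prop:head} gives the claim.

\emph{Case 2: $\cont V-\cont U=\alpha_j$.} For each $l$, only the word $P$ with residues $l,j$ satisfies \eqref{eq:content}. Call the corresponding term $t_l$, and put $j'=j\pm1$ and $j''=j\mp1$. Then
\begin{align*}
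t_j&=\pair{e_j^{(2)}V,e_jU},\\
t_{j'}&=\pair{e_je_{j'}V,e_{j'}U}=\pair{f_jU,f_{j'}e_{j'}V},\\
t_l&=\pair{e_le_jV,e_lU}=\pair{e_jV,f_le_lU}\qquad(l\ne j,j').
\end{align*}

Let $U=\te_jV$. Lemma \ref{lem:repeat}(a) gives $t_{j'}=\ep_{j'}(V)$ and $t_l=\ep_l(U)$ for $l\ne j,j'$. We claim that $t_j=\ep_j(U)$, and we may assume $e_jU\ne0$. The head $\te_jU$ of $e_j^{(2)}V$ occurs $\ep_j(U)$ times in $e_jU$, so $t_j\le\ep_j(U)$. On the other hand, $e_jU$ is a quotient of $e_j^2V\cong(e_j^{(2)}V)^{\oplus2}$. Having simple head, it is a quotient of $e_j^{(2)}V$. So $t_j\ge\dim\End(e_jU)=\ep_j(U)$. Adding the terms gives the stated formula.

Finally let $U\ne\te_jV$. If $t_j\ne0$, then $\ell_j(U)=\ell_j(V)$ by Lemma \ref{lem:length}, and $\te_jU$ is a composition factor of $e_j^{(2)}V$. This forces $\te_jU=\te_j^2V$, a contradiction. By Lemma \ref{lem:repeat}(b), only $t_{j'}$ and $t_{j''}$ can be nonzero. By the same lemma, $t_{j'}\ne0$ implies $\ell_j(V)<\ell_j(U)$, and $t_{j''}\ne0$ implies $\ell_j(U)<\ell_j(V)$. So at most one of them is nonzero. By Lemma \ref{lem:dots},
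\[
t_{j'}=\pair{e_je_{j'}V,\te_{j'}U},\qquad t_{j''}=\pair{e_{j''}e_j\tf_{j''}V,U}.
\]
By Proposition \ref{prop:head}, each is at most $1$ and is nonzero only if a $\pm$-move takes $V$ to $U$.
\end{proof}

\begin{example}
Let $p=5$ and $\lambda=[5,1]$. Both removable boxes are normal of residue $4$, and $\te_4\lambda=[5]$. The formula gives one arrow from $\lambda$ to $[5]$. We have $\te_3\te_4\lambda=0$, but
\[
\tg_{3,4}\lambda=\tf_4\te_3[4]=[3,1].
\]
This gives one arrow to $\tf_3[3,1]=[4,1]$ and one to $\tf_0[3,1]=[3,2]$. There are no others to rank $5$, as one can confirm from $(D^\lambda)^+=D^{[4]}\oplus D^{[3,1]}$. Over $\mathbb C$ there is also a second arrow to $[4,1]$ and an arrow to $[3,1,1]$. No ordering of $\te_3,\te_4,\tf_0$ takes $\lambda$ to $[3,2]$, so the operators $\tg_{i,j}$ cannot be omitted.
\end{example}

Propositions \ref{prop:reduction} and \ref{prop:count} together prove our main result.

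\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic $p\ne2,3$. The vertices of the quiver of $K\PT_n$ are the $p$-regular partitions of the integers $0\le k\le n$. The full subquiver on the partitions of $k$ is the quiver of $KS_k$. Every other arrow goes from some $\lambda\vdash k+1$ to some $\mu\vdash k$ with $k\ge1$, and these arrows are counted as follows.
\begin{enumerate}
\item If $\mu=\te_j\lambda$ for some $j$, the number of arrows from $\lambda$ to $\mu$ is
\[
\ep_{j+1}(\lambda)+\sum_{l\ne j+1}\ep_l(\mu).
\]
\item Otherwise there is one arrow if some $+$-move \eqref{eq:moves} takes $\lambda$ to $\mu$, and no arrow if none does.
\end{enumerate}
For $p=3$ the same holds, except possibly for the number of arrows between pairs $\lambda,\mu$ that satisfy \eqref{eq:exception} for some $l$.
\end{thm}

\begin{rem}
For $p=0$ every removable box is normal, $\tg_{i,j}=\te_i\te_j$, and $\mathcal H^+$ removes two boxes in different columns. The number in (1) counts the removable boxes of $\mu$ that are not directly above the box $\lambda/\mu$. This recovers \cite[Theorem 3.8]{Stein16}. For $p\ge5$ and $n<2p$, each non-semisimple block of $KS_k$ with $k\le n$ is a Brauer tree algebra of a line \cite{JK}, so the arrows inside each rank are known as well.
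\end{rem}

\begin{rem}\label{rem:three}
The exception for $p=3$ is necessary. Let $V=\Alt^2S^{[7,1]}$ and $U=\Alt^3S^{[6,1]}$. These are the Specht modules of the hooks $[6,1,1]$ and $[4,1,1,1]$. They are simple because $3$ divides neither $8$ nor $7$ \cite{Peel}, and James's regularization theorem \cite[Section 6.3]{JK} gives $V=D^{[6,1,1]}$ and $U=D^{[4,2,1]}$. Let $N=K^6$ be the natural permutation module of $S_6$. Then $V^+\cong\Alt^2N$ and $\Res U\cong\Alt^3N$. Exterior multiplication by $(1,\ldots,1)$ is a nonzero map between them, so there is an arrow from $V$ to $U$. Here $\cont V-\cont U=\alpha_1+\alpha_2-\alpha_0$, so a $+$-move would have to be $\tf_0h$ or $h\tf_0$ with $h\in\{\te_1\te_2,\tg_{1,2}\}$. For both choices, $\tf_0h[6,1,1]=[5,2]$ and $h\tf_0[6,1,1]=h[7,1,1]=0$.
\end{rem}

\section{The blocks of $K\PT_n$}

The blocks can be found in every characteristic, including $2$ and $3$, by lifting idempotents to characteristic zero.

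\begin{prop}
Let $n>1$. If $p=0$ or $p>n$, then $K\PT_n$ has three blocks. If $0<p\le n$, it has two blocks, one of which contains only the simple module of rank $0$.
\end{prop}

\begin{proof}
For $p=0$ this is \cite[Proposition 4.1]{Stein16}, which also shows that $\emptyset$ and $[1^n]$ are isolated vertices. So the block idempotents of $\mathbb Q_pSE_n$ are
\[
1_{\overline0},\qquad\eta=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\sigma,\qquad1-1_{\overline0}-\eta .
\]
For $p>0$ we may take $K=\mathbb F_p$. Let $A=\mathbb Z_pSE_n$, where $\mathbb Z_p$ is the ring of $p$-adic integers. A central idempotent of $A/pA$ lifts to an idempotent $b\in A$. By Nakayama's lemma $bA(1-b)=(1-b)Ab=0$, so $b$ is central. No nonzero idempotent lies in $pA$. Hence the central idempotents of $A/pA$ correspond bijectively to those sums of the three elements above that lie in $A$. Now $1_{\overline0}\in A$ always, and $\eta\in A$ exactly when $p>n$.
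\end{proof}

\section{Quivers of wreath products with $\PT_n$}\label{sec:wreath}

In this section $K$ is algebraically closed of characteristic $p\ne2,3$, and $G$ is any finite group. We follow the plan of Stein's computation over $\mathbb C$ \cite{Stein26}, with Section 3 in place of the classical branching rules. Two further counts are needed.

\begin{cor}\label{cor:small}
Let $U,V,W$ be simple modules over symmetric groups.
\begin{enumerate}
\item[(a)] $\pair{V^\pm,W}$ is $1$ if $W=hV$ for some $h\in\mathcal H^\pm$, and $0$ otherwise.
\item[(b)] $\pair{\Res V,\Res V}=\sum_i\ep_i(V)$. If $U\ne V$, then $\pair{\Res V,\Res U}$ is $1$ if $U\in\{\tf_l\te_iV,\te_i\tf_lV\}$ for some $i\ne l$, and $0$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
(a) At most one summand in Lemma \ref{lem:split} has the content of $W$. According to its type, apply Theorem \ref{thm:known}(b), Lemma \ref{lem:slide}(c) or Proposition \ref{prop:head}.

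(b) If $\cont U=\cont V$, only the terms $\pair{e_iV,e_iU}$ contribute. If such a term is nonzero, then $\ell_i(U)=\ell_i(V)$ and $\te_iU$ is a composition factor of $e_iV$. So $U=V$, and the term is $\ep_i(V)$ by Theorem \ref{thm:known}(b). If the contents differ, at most one term $\pair{e_iV,e_lU}=\pair{f_le_iV,U}$ contributes. It has $i\ne l$, and Lemma \ref{lem:slide}(c) applies.
\end{proof}

The monoid $G\wr\PT_n$ consists of the $n\times n$ matrices over $G\cup\{0\}$ with at most one nonzero entry in each column. It is an Ehresmann and right restriction monoid \cite[Section 4.1]{Stein26}, so its algebra over any field is that of its Ehresmann category \cite{Stein17}. A skeleton of this category has as objects the free $G$-sets $G\times\overline k$, $0\le k\le n$, and as morphisms the equivariant surjections. Its automorphism groups are the groups $G\wr S_k$.

Let $Y_1,\ldots,Y_d$ be the simple $KG$-modules. Let $\mathbf M=(M_1,\ldots,M_d)$ be a tuple in which $M_a$ is an $S_{k_a}$-module, and put $k=\sum k_a$. Define
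\[
[\mathbf M]=\Ind_{\prod_aG\wr S_{k_a}}^{G\wr S_k}\Bigl((Y_1^{\otimes k_1}\otimes M_1)\boxtimes\cdots\boxtimes(Y_d^{\otimes k_d}\otimes M_d)\Bigr).
\]
The simple $G\wr S_k$-modules are the modules $[\mathbf M]$ with all $M_a$ simple \cite[Chapter 4]{JK}. For tuples put $\pair{\mathbf M,\mathbf N}=\prod_a\pair{M_a,N_a}$. Let $R_a\mathbf M$ and $R_a^\pm\mathbf M$ be obtained by replacing $M_a$ with $\Res M_a$ and $M_a^\pm$ respectively; they are zero if $k_a$ is too small.

\begin{thm}
The vertices of the quiver of $K(G\wr\PT_n)$ are the $d$-tuples of $p$-regular partitions of total size $k\le n$. The full subquiver in size $k$ is the quiver of $K(G\wr S_k)$. Every other arrow goes from size $k+1$ to size $k\ge1$. If $\mathbf V$ and $\mathbf U$ are tuples of simple modules of these sizes, the number of arrows from $\mathbf V$ to $\mathbf U$ is
\begin{multline*}
\sum_{a<b}\sum_c\pair{Y_a\otimes Y_b,Y_c}\pair{R_aR_b\mathbf V,R_c\mathbf U}\\
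+\sum_{a,c}\Bigl(\pair{\Sym^2Y_a,Y_c}\pair{R_a^+\mathbf V,R_c\mathbf U}+\pair{\Alt^2Y_a,Y_c}\pair{R_a^-\mathbf V,R_c\mathbf U}\Bigr).
\end{multline*}
Each pairing of tuples is a product of numbers given explicitly by Schur's lemma, Theorem \ref{thm:known}(b), Corollary \ref{cor:small} and Proposition \ref{prop:count}.
\end{thm}

\begin{proof}
We argue as in Proposition \ref{prop:reduction}. An equivariant surjection that lowers the number of orbits by more than one factors through a third object. Those from $G\times\overline{k+1}$ to $G\times\overline k$ form a single orbit, that of $1\times t_0$. Its stabilizer is $(G\wr S_{k-1})\times G\times S_2$, where $G$ acts on the last coordinate of the target and diagonally on the last two coordinates of the source. This proves everything except the formula, and shows that the number of arrows is
\begin{equation}\label{eq:wreath}
\dim\Hom_{(G\wr S_{k-1})\times G}\bigl([\mathbf V]/(s-1)[\mathbf V],\,[\mathbf U]\bigr).
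\end{equation}

The base group $G^k$ acts semisimply on any $[\mathbf M]$, even if $p$ divides $|G|$. The module being induced is one isotypic component, and $\prod_aG\wr S_{k_a}$ is its stabilizer. A homomorphism respects isotypic components, so Frobenius reciprocity and Schur's lemma give $\pair{[\mathbf M],[\mathbf N]}=\pair{\mathbf M,\mathbf N}$.

Grouping the isotypic components by their last tensor factor, we see that the restriction of $[\mathbf U]$ to $(G\wr S_{k-1})\times G$ is $\bigoplus_c[R_c\mathbf U]\boxtimes Y_c$. Grouping them by their last two factors, and using $p\ne2$, the restriction of $[\mathbf V]$ to $(G\wr S_{k-1})\times(G\wr S_2)$ is
\begin{multline*}
\bigoplus_{a<b}[R_aR_b\mathbf V]\boxtimes\Ind_{G^2}^{G\wr S_2}(Y_a\boxtimes Y_b)\\
\oplus\bigoplus_a[R_a^+\mathbf V]\boxtimes Y_a^{\otimes2}\ \oplus\ \bigoplus_a[R_a^-\mathbf V]\boxtimes(Y_a^{\otimes2}\otimes\sgn).
\end{multline*}
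Modulo the image of $s-1$, the three second factors become the $G$-modules $Y_a\otimes Y_b$, $\Sym^2Y_a$ and $\Alt^2Y_a$. Substituting in \eqref{eq:wreath} gives the formula.
\end{proof}

\end{document}
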